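\documentclass[aps,pra,amsmath,amssymb]{revtex4}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\cN}{{\cal N}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cD}{{\cal D}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\hc}{{\rm H.c.}}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\eop}{\hfill$\Box$\medskip}

\begin{document}

\title{Critical spectrum of attractive bosons on a ring to all orders in $N^{-1/3}$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Attractive bosons on a ring pass from a uniform condensate to a bright soliton at a coupling where the Bogoliubov theory fails. We determine the spectrum near this point for the full contact Hamiltonian, without a momentum cutoff. In a window of couplings of width $N^{-2/3}$, we prove that every low-lying level has an asymptotic expansion to all orders in $N^{-1/3}$. The leading term is an eigenvalue of a planar quartic oscillator, and we obtain the next term in closed form. It follows that the minimum gap in the window scales as $N^{-1/3}$ and lies on the soliton side, at a distance of order $N^{-2/3}$ from the mean-field critical point. The modes of angular momentum $\pm2$ do not decouple: the usual three-mode model overestimates the gap by the factor $(7/4)^{1/3}$ and the distance by $(7/4)^{2/3}$, even as $N\to\infty$.
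\end{abstract}

\maketitle

\section{Introduction}

In the Gross-Pitaevskii (GP) theory, an attractive condensate on a ring localizes into a bright soliton above a critical coupling~\cite{Carr}. Kanamoto, Saito, and Ueda~\cite{KSU} showed that the Bogoliubov gap closes and the depletion diverges at this coupling. They diagonalized the $N$-boson Hamiltonian numerically with a momentum cutoff and found a minimum gap $\sim N^{-1/3}$, displaced from the mean-field point by $\sim N^{-2/3}$. They explained both exponents by a self-consistency argument for the depletion.

The transition has since been studied with the Bethe ansatz~\cite{LL}, numerically for small $N$~\cite{Sykes} and analytically for the ground state at $N=\infty$~\cite{Flassig,Piroli}. Analytical work on the spectrum at large finite $N$ has relied on the three modes $l=0,\pm1$~\cite{Zin,Dvali,Panchenko,Kav}. Closest to ours is the work of Panchenko~\cite{Panchenko}. He obtained the $N^{-1/3}$ gap and an $N^{1/3}$ depletion at the mean-field point, related the system to a two-dimensional quartic oscillator, and argued that the higher modes decouple. Dvali {\it et al.}~\cite{Dvali} noted that the $l=\pm1$ modes drive the $l=\pm2$ modes, and neglected the latter because their occupation is small. The same exponent is known for the gap of the Lipkin-Meshkov-Glick model~\cite{DV}. On the rigorous side, the Bogoliubov spectrum of mean-field bosons has been derived~\cite{Sei,LNSS} and corrected to all orders in $1/N$~\cite{BPS}. These theorems require a nondegenerate Hessian of the mean-field energy, which excludes the critical point.

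Here we derive the critical spectrum with all modes retained and with controlled errors. We prove the two scaling laws of Ref.~\cite{KSU} within the critical window and identify their amplitudes, which differ from those of the three-mode model. We also obtain the first correction to scaling and prove that the expansion continues to all orders.

We consider $N$ bosons on a ring of radius $R$, with energies in units of $\hbar^2/2mR^2$. The Hamiltonian is
\begin{equation}
{\cal H}=\cK-\frac{g}{2N}\int\psi^{\dagger2}\psi^2,\qquad
\cK=\sum_{l\in\mathbb Z}l^2c_l^\dagger c_l,\qquad \psi(\theta)=\sum_l c_le^{il\theta},
\label{Ham}
\end{equation}
defined as a quadratic form. An integral without limits means $\int_0^{2\pi}d\theta/2\pi$. The coupling $g>0$ equals $-\gamma$ in the notation of Ref.~\cite{KSU}, and the mean-field critical point is $g=\frac12$. We parametrize the critical window by
\begin{equation}
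\eta=(4N)^{-1/6},\qquad g=\tfrac12(1+s\eta^4),\qquad |s|\le s_0,
\label{window}
\end{equation}
where $s_0$ is arbitrary but fixed. Constants $C,c>0$ do not depend on $N$ or $s$, and $N$ is always taken large.

Section~\ref{MF} treats the mean-field problem and separates the critical modes from the rest. Section~\ref{results} states the expansion and deduces the depletion, the gap, and the position of the critical point. Section~\ref{proof} proves the expansion.

\section{Mean-field and Bogoliubov description of the critical point}\label{MF}

\subsection{Stationary solutions and condensation}

The GP energy per particle is ${\cal E}(u)=\int(|u'|^2-\frac g2|u|^4)$, with $\int|u|^2=1$. Let $\cN=\sum_{l\ne0}c_l^\dagger c_l$ count the particles outside the uniform mode.

\begin{lemma}\label{BEC}
If $g\to\frac12$ and a sequence of normalized states satisfies $\limsup\av{\cal H}/N\le-\frac14$, then $\av\cN/N\to0$.
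\end{lemma}

\pf A minimizer of ${\cal E}$ exists by compactness, and its modulus is a positive solution of the GP equation. A nonconstant solution of this kind is a multiple of ${\rm dn}(jK(\theta-\theta_0)/\pi|m)$, with $j\ge1$ an integer and $0<m<1$~\cite{Carr}. Normalization requires $j^2K(m)E(m)=\pi^2g/2$. The Schwarz inequality gives $KE>\pi^2/4$, so $g>\frac12$. At $g=\frac12$ the minimizers are therefore constant, with energy $-\frac14$.

The one-dimensional Sobolev inequality bounds the interaction by $\frac12\cK+CN$, so that
\begin{equation}
\cK\le2{\cal H}+CN.\label{stab}
\end{equation}
Thus our states have bounded kinetic energy per particle. For such states the quantum de Finetti theorem~\cite{LNR} says that, along a subsequence, the normalized $k$-body density matrices converge in trace norm to $\int|u^{\otimes k}\rangle\langle u^{\otimes k}|\,d{\sf P}(u)$, where ${\sf P}$ is a probability measure on normalized functions. Up to $o(1)$, $\av{\cal H}/N$ is the expectation of a fixed two-body form that is closed and bounded below. Fatou's lemma gives $\int{\cal E}\,d{\sf P}\le-\frac14$ at $g=\frac12$. Hence ${\sf P}$ is supported on the constants. \eop

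The role of the second harmonic is already visible in ${\cal E}$. For $u=A_0+2A_1\cos\theta+2A_2\cos2\theta$ with $A_2=O(A_1^2)$,
\begin{equation}
{\cal E}=-\tfrac g2-2(2g-1)A_1^2+\tfrac72A_1^4-6A_1^2A_2+6A_2^2+\cdots.
\end{equation}
Minimizing over $A_2$ lowers the quartic coefficient from the three-mode value $\frac72$ to $2$, in agreement with the mean-field energy of Ref.~\cite{KSU}. We shall see that this reduction governs the quantum spectrum as well.

\subsection{Soft and hard excitations}

As in Ref.~\cite{LNSS}, we identify the $N$-particle space with the subspace $\cN\le N$ of the Fock space of the modes $l\ne0$. Put $\phi=\psi-c_0$ and
\begin{equation}
V_2=\int\phi^2,\qquad V_3=\int\phi^{\dagger2}\phi,\qquad V_4=\int\phi^{\dagger2}\phi^2 .
\end{equation}
Then
\begin{equation}
\int\psi^{\dagger2}\psi^2=N(N-1)+(2N+1)\cN-3\cN^2+V_4
+\Big[V_2^\dagger\sqrt{(N-\cN)(N-\cN-1)}+2V_3\sqrt{N-\cN}+\hc\Big].
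\end{equation}
We call the modes $l=\pm1$ soft and the modes $|l|\ge2$ hard. Accordingly we write $\phi=\phi_s+\chi$, $\cN=\cN_s+\cN_h$, and $\cK=\cN_s+\cK_h$. For $l\ge1$ define
\begin{equation}
X_l=c_l+c_{-l}^\dagger,\qquad Y_l=c_l-c_{-l}^\dagger .
\end{equation}
At $g=\frac12$, the quadratic Hamiltonian of the pair $\pm l$ is $\frac12l^2Y_l^\dagger Y_l+\frac12(l^2-1)X_l^\dagger X_l-l^2+\frac12$. For the hard modes it is diagonalized by $b_l=u_lc_l-v_lc_{-l}^\dagger$, where
\begin{equation}
\omega_l=|l|\sqrt{l^2-1},\qquad S_l=l^2/\omega_l,\qquad u_l\pm v_l=S_l^{\pm1/2}.
\end{equation}
Note that $v_l=O(l^{-2})$. Let $H_B=\sum_{|l|\ge2}\omega_lb_l^\dagger b_l$, let $\Omega$ be its ground state, and let $P$ project the hard modes onto $\Omega$. In this state $\av{X_l^\dagger X_l}=S_l$ and $\av{Y_l^\dagger Y_l}=1/S_l$. Two constants will appear:
\begin{equation}
E_B=-\frac12+\sum_{l\ge2}\Big(\omega_l-l^2+\frac12\Big),\qquad
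\Sigma=\sum_{l\ge2}\Big(\frac{l}{\sqrt{l^2-1}}-1\Big)\approx0.36 .
\label{consts}
\end{equation}

The soft modes form a particle in the plane. With a complex coordinate $y$ we represent them as
\begin{equation}
X\equiv X_1=y/\eta,\qquad Y\equiv Y_1=2\eta\,\partial_{\bar y},\qquad
\cN_s+1=\tfrac12(\eta^{-2}|y|^2-\eta^2\nabla^2).
\label{soft}
\end{equation}
Soft angular momentum $\ell$ corresponds to the angular dependence $e^{-i\ell\arg y}$.

The shifted Hamiltonian $H={\cal H}+\frac g2(N-1)-E_B$ is exactly
\begin{align}
H={}&H_B+\tfrac12Y^\dagger Y-\tfrac12s\eta^4\big[\cN+\tfrac12(V_2+V_2^\dagger)\big]+\frac{g}{2N}W
-\Big[\frac{g}{\sqrt N}V_3\beta(\cN)+\frac g2V_2^\dagger\alpha(\cN)+\hc\Big],\label{exact}\\
W={}&3\cN^2-\cN-V_4+\big[V_2^\dagger(\cN+\tfrac12)+\hc\big].
\end{align}
Here $\beta(n)=\sqrt{1-n/N}$ and $N\alpha(n)=\sqrt{(N-n)(N-n-1)}-N+n+\frac12$. For $n\le N/2$ we have $|\alpha(n)|\le CN^{-2}$.

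Two parts of Eq.~(\ref{exact}) are needed explicitly. The purely soft part of $W$ is
\begin{equation}
W_s=\tfrac32\cN_s^2+\tfrac12L_s^2+TB+BT-3B,\qquad T=\cN_s+1,\qquad B=T-Y^\dagger Y,
\label{Ws}
\end{equation}
where $L_s=c_1^\dagger c_1-c_{-1}^\dagger c_{-1}$. Momentum conservation forbids a purely soft cubic term. The part of $V_3+V_3^\dagger$ with exactly one hard operator is
\begin{equation}
D=\sum_\pm c_{\pm2}^\dagger J_\pm+\hc
=\tfrac14(3X^2-Y^2)X_2^\dagger+\tfrac12XYY_2^\dagger+\hc,\qquad
J_\pm=c_{\pm1}^2+2c_{\mp1}^\dagger c_{\pm1}.
\label{D}
\end{equation}

Finally, we define spaces $\cD_+$ and $\cD_-$ by requiring that
$\|(\cK_h+1)^{\pm1/2}(-\nabla^2+|y|^2+\cN_h)^a\Phi\|$
be finite for all $a\ge0$. They do not depend on $N$. The space $\cD_-$ is needed because of the contact interaction.

\section{Many-body spectrum near the critical point}\label{results}

\subsection{Low-lying levels}

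Let $E_{0\ell}\le E_{1\ell}\le\cdots$ be the eigenvalues of ${\cal H}$ with total angular momentum $\ell$. We compare them with those of the planar oscillator
\begin{equation}
h(s)=-\nabla^2-s|y|^2+|y|^4 .
\label{h}
\end{equation}
In the sector $\ell$ its eigenvalues $e_{n\ell}(s)$ are simple and analytic in $s$. Its normalized eigenfunctions $f_{n\ell}$ are Schwartz functions, and $e'_{n\ell}(s)=-\av{f_{n\ell},|y|^2f_{n\ell}}$.

\begin{theorem}\label{main}
Fix $n$, $\ell$, and $s_0$. There are continuous functions $\lambda_2(s),\lambda_4(s),\dots$ such that, for every $M$ and uniformly in the window~(\ref{window}),
\begin{equation}
E_{n\ell}=-\frac g2(N-1)+E_B+\sum_{k=1}^M\frac{\lambda_{2k}(s)}{(4N)^{k/3}}+O(N^{-(M+1)/3}).
\label{expansion}
\end{equation}
The first two are
\begin{equation}
\lambda_2=\tfrac12e_{n\ell}(s),\qquad
\lambda_4=\tfrac12(1-\Sigma)s+(3-2\Sigma)\,e'_{n\ell}(s).
\label{coeffs}
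\end{equation}
Up to normalization, the eigenvector is $\sum_{k<M}\eta^k\Phi_k+O(\eta^M)$ in norm. Here $\Phi_k\in\cD_+$ is independent of $N$, has parity $(-1)^{\cN_h}=(-1)^k$, and $\Phi_0=f_{n\ell}\Omega$.

Moreover, for any constant $C$, the levels with $E_{n\ell}-E_{00}\le CN^{-1/3}$ belong to a finite set of pairs $(n,\ell)$ independent of $N$.
\end{theorem}

The term $\lambda_4$ has a simple meaning. For excitation energies it can be absorbed into a shift of the coupling by an amount of order $1/N$, the same for all levels:
\begin{equation}
E_{n\ell}-E_{00}=\frac{e_{n\ell}(\tilde s)-e_{00}(\tilde s)}{2(4N)^{1/3}}+O(N^{-1}),\qquad
\tilde s=(4N)^{2/3}\Big(2g-1+\frac{3-2\Sigma}{2N}\Big).
\label{collapse}
\end{equation}

\subsection{Crossover from the uniform state to the soliton}

The eigenvector expansion gives the depletion and the first harmonic of the normalized two-body correlation function $g^{(2)}(\theta)$.

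\begin{corollary}
In the ground state, with $\mu(s)=-e'_{00}(s)>0$,
\begin{equation}
\av\cN=\tfrac12(4N)^{1/3}\mu(s)+O(1),\qquad
\int g^{(2)}(\theta)\cos\theta=4(4N)^{-2/3}\mu(s)+O(N^{-1}).
\end{equation}
\end{corollary}

\pf Let $\rho_1=\sum_lc_l^\dagger c_{l+1}$. The second quantity is $N^{-2}(\av{\rho_1^\dagger\rho_1}-N)$. Both $\cN$ and $\rho_1$ have norm at most $N$, so for large $M$ we may evaluate them on the truncated series restricted to $\cN\le N/2$. By Eq.~(\ref{soft}), on these vectors $\cN=|y|^2/2\eta^2+O(1)$ and $\rho_1=\sqrt N[y/\eta+O(\eta^2)]$. The cross term between $\Phi_0$ and $\Phi_1$ in $\av{|y|^2}$ vanishes by parity. \eop

The oscillator joins the two Bogoliubov regimes. For $s\to-\infty$ one has $e_{n\ell}\simeq2\sqrt{|s|}(2n+|\ell|+1)$, which corresponds to the frequency $\sqrt{1-2g}$ of the uniform state. For $s\to+\infty$ the harmonic approximation~\cite{Simon} at $|y|^2=s/2$ gives
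\begin{equation}
e_{n0}=-\tfrac14s^2+(2n+1)\sqrt{2s}+o(\sqrt s).\label{large}
\end{equation}
With $\delta=g-\frac12$, this corresponds to the soliton energy $-2N\delta^2$ and the frequency $2\sqrt\delta$ found in Ref.~\cite{KSU}.

\subsection{Minimum gap and position of the critical point}

Following Ref.~\cite{KSU}, we locate the finite-$N$ critical point $g_{\rm cr}$ at the minimum $\Delta$ of the zero-momentum gap $E_{10}-E_{00}$. We take this minimum over the window~(\ref{window}). The relevant scaling function is $G(s)=e_{10}(s)-e_{00}(s)$.

\begin{lemma}\label{G}
$G'(s)<0$ for all $s\le0$. The infimum $G_*$ of $G$ is positive and is attained on a finite set ${\cal S}_*\subset(0,\infty)$.
\end{lemma}

\pf Put $\sigma=-s\ge0$ and $t=|y|^2$. The radial equation is $4(tf')'=(t^2+\sigma t-e)f$. For the levels $e_n=e_{n0}$, let $\mu_n=\av t$ and $\nu_n=\av{t^2}$. Since $G'=\mu_0-\mu_1$, we must show that $\mu_1>\mu_0$.

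Multiply the radial equation by $tf'$, $t^2f'$, and $tf$, and integrate by parts. The first choice gives the virial theorem, and the other two combine into a second identity:
\begin{equation}
e_n=3\nu_n+2\sigma\mu_n,\qquad 3e_n\mu_n+2=5\av{t^3}_n+4\sigma\nu_n .
\label{virial}
\end{equation}
The kinetic energy is $2\nu_n+\sigma\mu_n$, so the uncertainty relation gives $\mu_0(2\nu_0+\sigma\mu_0)\ge1$.

Next choose $q>0$ with $q^2=\sigma+6/q$. The inequality $t^2\ge6t/q-9/q^2$ and comparison with a harmonic oscillator give $e_1\ge6q-9/q^2$. The trial function $e^{-qt/2}$ gives $e_0\le2q-4/q^2$. Hence $e_1>3e_0$.

Suppose that $\mu_1\le\mu_0$. The first identity in Eq.~(\ref{virial}) then gives $\nu_1\ge3\nu_0\ge3\mu_0^2$. Using $\av{t^3}_1\ge\nu_1^2/\mu_1$ and the uncertainty relation in the second identity, we obtain
\begin{equation}
15\nu_1\mu_0+12\sigma\mu_0^2\le\frac{5\nu_1^2}{\mu_1}+4\sigma\nu_1
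\le9\nu_1\mu_1+6\sigma\mu_1^2+2\le\tfrac{31}3\nu_1\mu_0+8\sigma\mu_0^2,
\end{equation}
which is impossible. The remaining claims follow because $G$ is positive and analytic, and $G\to\infty$ as $s\to+\infty$ by Eq.~(\ref{large}). \eop

Combining this lemma with Eq.~(\ref{collapse}) gives the following result.

\begin{corollary}\label{gap}
For any $s_0>\max{\cal S}_*$,
\begin{equation}
\Delta=\frac{G_*}{2(4N)^{1/3}}+O(N^{-1}),\qquad
g_{\rm cr}-\frac12=\frac{s_*+o(1)}{2(4N)^{2/3}},\qquad s_*\in{\cal S}_* .
\end{equation}
\end{corollary}

The amplitude of the displacement is strictly positive. The minimum gap has no correction of order $N^{-2/3}$, because at that order $\lambda_4$ only translates the gap curve.

We can also assess the effect of a cutoff $|l|\le L$. Lemma~\ref{BEC} still applies, since truncated states are states of the full model. The proof of the leading order in Sec.~\ref{proof} then goes through with all sums restricted. For $L\ge2$ it gives the same oscillator~(\ref{h}). For $L=1$ the term $D$ is absent, and $|y|^4$ is replaced by $\frac74|y|^4$. Rescaling $y$ shows that
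\begin{equation}
\lim_{N\to\infty}\frac{\Delta^{(L=1)}}{\Delta}=\Big(\frac74\Big)^{1/3}\approx1.21,
\end{equation}
and that ${\cal S}_*$ is multiplied by $(7/4)^{2/3}\approx1.45$, provided the window contains the rescaled set. This accounts for the observation of Ref.~\cite{KSU} that the $|l|=2$ modes change the results quantitatively while higher modes hardly do. It also shows that the decoupling proposed in Ref.~\cite{Panchenko} is correct for the exponents but not for the amplitudes.

\section{Derivation of the expansion}\label{proof}

We first prove a lower bound on $H$ which, although not sharp, makes low-energy states compact in the variable $y$. We then construct approximate eigenvectors to all orders. Compactness shows that these account for every low-lying level.

\subsection{Bounds on the hard modes}

Write $\|\Phi\|_a=\|(\cK_h+1)^{1/2}(\cN_h+1)^a\Phi\|$. Let ${\cal R}$ be the inverse of $H_B$ on the range of $1-P$, extended by zero.

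\begin{lemma}\label{hard}
(a) For $i,j\in\{0,1,2\}$ and any integer $k$,
\begin{equation}
\Big|\Big\langle\Psi,\int e^{ik\theta}\chi^{\dagger i}\chi^j\,\Phi\Big\rangle\Big|\le C\|\Psi\|_{(i-1)/2}\|\Phi\|_{(j-1)/2}.
\end{equation}
The same holds with $\phi,\cK,\cN$ in place of $\chi,\cK_h,\cN_h$.
(b) $c(\cK_h+1)\le H_B+1\le C(\cK_h+1)$.
(c) $P$ and ${\cal R}$ map $\cD_-$ continuously into $\cD_+$.
\end{lemma}

\pf (a) It suffices to show that $\int\|\chi^j\Phi\|^2\le C\|\Phi\|^2_{(j-1)/2}$. For $j=0,1$ this follows from $\cN_h\le\cK_h$. For $j=2$, use $\|\chi(\theta)\Psi\|\le\sum_l\|c_l\Psi\|\le C\|\cK_h^{1/2}\Psi\|$ with $\Psi=\chi(\theta)\Phi$.

(b) Express $c_l$ through $b_l,b_{-l}^\dagger$ and conversely, and use $\sum l^2v_l^2<\infty$.

(c) Let $H_B\Phi=F$ with $\|\Phi\|_0<\infty$, and put $\zeta=\min(\cN_h+1,n_*)^a$. Then
\begin{equation}
\av{\zeta\Phi,H_B\zeta\Phi}={\rm Re}\av{\zeta\Phi,\zeta F}-\tfrac12\av{\Phi,[\zeta,[\zeta,H_B]]\Phi}.
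\end{equation}
Only the pair terms contribute to the commutator, and (a) bounds them by $C\|\Phi\|_{a-1}^2$. Also $\|\zeta\Phi\|\le\|\Phi\|_{a-1/2}$. Using (b) and letting $n_*\to\infty$, we find
\begin{equation}
\|\Phi\|_a\le C_a\big(\|(\cK_h+1)^{-1/2}(\cN_h+1)^aF\|+\|\Phi\|_{a-1/2}\big).
\end{equation}
Induction on $a$ with $F=0$ shows that all norms $\|\Omega\|_a$ are finite, which settles $P$. The same induction settles ${\cal R}$, starting from (b) and the gap of $H_B$. Both operators commute with the soft variables. \eop

\subsection{Lower bound on the energy}

\begin{lemma}\label{coercive}
There is an $\epsilon>0$ such that every $\Psi$ with $\|\Psi\|\le1$, supported in $\cN\le\epsilon N$, satisfies
\begin{equation}
\av H\ge\tfrac1{10}{\cal A}-C\eta^2,\qquad {\cal A}=\av{H_B+Y^\dagger Y+\cN_s^2/N}.
\end{equation}
\end{lemma}

\pf Call a quantity negligible if, for each $\kappa>0$, its modulus is at most $\kappa{\cal A}+C_\kappa\eta^2$ once $\epsilon$ is small and $N$ is large. Young's inequality and Lemma~\ref{hard}(b) show that
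\begin{equation}
N^{-1/2}\av{(\cN_s+1)^{1/2}},\qquad \eta^4\av{\cN_s},\qquad N^{-1/2}\av{\cK_h+1}
\label{negl}
\end{equation}
are negligible.

(i) Put $w=[(\cN+1)/N]^{1/2}$. We claim that $Z=\av{w(\cK_h+1)}$ is negligible. For $F(\cN)=w^{1/2}$ we have
\begin{equation}
b_lF(\cN)=F(\cN+1)b_l+v_lc_{-l}^\dagger[F(\cN+2)-F(\cN)],
\end{equation}
and $|F(n+2)-F(n)|\le CF(n)/(n+1)$. Apply Lemma~\ref{hard}(b) to $F\Psi$ and use $\sum\omega_lv_l^2<\infty$. This gives $Z\le C\sqrt\epsilon\av{H_B}+C\av w$. The last term is controlled by Eq.~(\ref{negl}).

(ii) We estimate the terms of Eq.~(\ref{exact}) between sectors of fixed $\cN_s$ and $\cN_h$, and sum with the Schwarz inequality. Each term changes these numbers by a bounded amount, and each soft operator costs a factor $C(\cN_s+1)^{1/2}$. We count $\cN_h$ as two hard operators. Lemma~\ref{hard}(a) yields the following bounds.
\begin{itemize}
\item The term in $s\eta^4$ and the term containing $\alpha$ are at most $C\eta^4\av{\cN_s+\cK_h+1}$.
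\item The terms of $W/N$ and $V_3\beta/\sqrt N$ with at least two hard operators are at most $CZ$.
\item The terms of $W/N$ with one hard operator are at most $C\av{(\cN_s+1)^2/N}^{1/2}Z^{1/2}$. Since $|\beta-1|\le w^2\le w$, the same bound covers the replacement of $\beta$ by $1$ in the cubic term with one hard operator.
\end{itemize}
All of these are negligible. What remains is $\av{H_B+\frac12Y^\dagger Y+gW_s/2N-gD/\sqrt N}$.

(iii) In Eq.~(\ref{Ws}) we have $TB+BT=2T^2-TY^\dagger Y-Y^\dagger YT$. Since $YT=TY+X$ and $X^\dagger X+Y^\dagger Y=2T$,
\begin{equation}
\av{W_s}\ge\tfrac72\av{\cN_s^2}-2(\epsilon N+2)\av{Y^\dagger Y}-C\av{\cN_s+1}.
\end{equation}
Thus $g\av{W_s}/2N\ge\frac78\av{\cN_s^2}/N$, up to a negligible term.

(iv) In terms of quasiparticles, $D=\sum_\pm b_{\pm2}^\dagger(u_2J_\pm+v_2J_\mp^\dagger)+\hc$ The inequality $(a+2b)^2\le3a^2+6b^2$ gives
\begin{equation}
\sum_\pm\|J_\pm\Psi\|^2\le\av{\tfrac92\cN_s^2+C(\cN_s+1)},
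\end{equation}
and the same bound holds for $J_\pm^\dagger$. We complete the square with half of $H_B$ and use $(u_2+v_2)^2/\omega_2=\frac13$:
\begin{equation}
\frac{g}{\sqrt N}|\av D|\le\tfrac12\av{H_B}+\frac{2g^2}{3N}\av{\tfrac92\cN_s^2+C(\cN_s+1)}.
\end{equation}
Up to a negligible term, the last term is $\frac34\av{\cN_s^2}/N$.

Altogether $\av H\ge\av{\frac12H_B+\frac12Y^\dagger Y+\frac18\cN_s^2/N}$, up to a negligible term. \eop

\begin{lemma}\label{compact}
Let a sequence of normalized states with $N\to\infty$ satisfy $\av H\le C\eta^2$. Then $\av H\ge-C'\eta^2$, and in the variable $y$ a subsequence converges in norm to a vector $F(y)\Omega$.
\end{lemma}

\pf Choose smooth functions $\xi_1,\xi_2$ of $\cN/N$ with $\xi_1^2+\xi_2^2=1$, such that $\xi_1$ equals $1$ below $\epsilon/2$ and vanishes above $\epsilon$. The difference between $\av H$ and $\sum_i\av{\xi_iH\xi_i}$ is a double commutator involving only the pair and cubic terms. By Lemma~\ref{hard}(a) and Eq.~(\ref{stab}) it is at most $CN^{-2}\av{\cK+1}\le C/N$.

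Lemma~\ref{BEC} implies that $H\ge cN$ on states with $\cN\ge\epsilon N/2$. Together with Lemma~\ref{coercive}, this gives
\begin{equation}
\av H\ge\tfrac1{10}{\cal A}(\xi_1\Psi)+cN\|\xi_2\Psi\|^2-C\eta^2 .
\end{equation}
The lower bound on $\av H$ follows. We also obtain $\xi_2\Psi\to0$ and ${\cal A}(\xi_1\Psi)\le C\eta^2$. The gap of $H_B$ gives $(1-P)\xi_1\Psi\to0$. By Eq.~(\ref{soft}), the expectation of $-\nabla^2+|y|^2$ in $\xi_1\Psi$ is bounded. This operator has compact resolvent, so $P\xi_1\Psi$ has a convergent subsequence. \eop

\subsection{Perturbation series}

We expand $\alpha$ and $\beta$ in Taylor series and insert Eq.~(\ref{soft}). This gives a formal series $H=H_B+\sum_{k\ge1}\eta^kH_k$.

A term with prefactor $N^{-j/2}\propto\eta^{3j}$ contains at most $j+2$ field operators, and their number has the parity of $j$. Each soft operator contributes $\eta^{\pm1}$. For odd $j$, momentum conservation requires at least one hard operator. The order of the term is therefore at least $2j-2$ for even $j$ and at least $2j-1$ for odd $j$. Three facts follow.
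\begin{itemize}
\item Each $H_k$ is a finite sum. By Lemma~\ref{hard}(a) it maps $\cD_+$ continuously into $\cD_-$.
\item Each $H_k$ conserves angular momentum and changes the parity $(-1)^{\cN_h}$ by the factor $(-1)^k$.
\item Through order $\eta^4$ we may set $\alpha=0$, $\beta=1$, $g/\sqrt N=\eta^3$, and $g/2N=\eta^6$.
\end{itemize}

Equation~(\ref{D}) gives $H_1=-\frac34(y^2X_2^\dagger+\hc)$. We remove this term by passing to the formal series $\hat H=e^{\eta\Theta}He^{-\eta\Theta}$, with $\Theta=\frac14(\bar y^2Y_2-y^2Y_2^\dagger)$. The operator $\Theta$ preserves $\cD_\pm$ and the angular momentum, and it is odd in the hard modes. The conjugation acts as
\begin{equation}
X_2\to X_2+\tfrac12\eta y^2,\qquad Y\to Y-\eta^2\bar yY_2,
\label{shift}
\end{equation}
and leaves the other $X_l$ and $Y_l$ unchanged. Since $H_B$ contains $\frac32X_2^\dagger X_2$, it turns $H_B+\eta H_1$ into $H_B-\frac38\eta^2|y|^4$. Equation~(\ref{Ws}) gives
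\begin{equation}
\eta^6W_s=\tfrac78\eta^2|y|^4-3\eta^4|y|^2+O(\eta^6).
\label{Wexp}
\end{equation}
Hence $\hat H_1=0$ and
\begin{equation}
\hat H_2=\tfrac12h(s)+V,\qquad V=-\int{\rm Re}(ye^{i\theta})\,(\chi^{\dagger2}+\chi^2+4\chi^\dagger\chi).
\end{equation}
The operator $V$ changes the hard momentum by $\pm1$, so $PVP=0$.

We now seek $\hat\Phi=\sum_k\eta^k\hat\Phi_k$ with angular momentum $\ell$, starting from $\hat\Phi_0=f_{n\ell}\Omega$, and $\lambda=\sum_{k\ge2}\eta^k\lambda_k$. They must satisfy
\begin{equation}
H_B\hat\Phi_k+\sum_{j=2}^k(\hat H_j-\lambda_j)\hat\Phi_{k-j}=0,\qquad k=0,1,2,\dots.
\label{hier}
\end{equation}
The $P$ component at $k=2$ holds with $\lambda_2=e_{n\ell}/2$. For $k\ge1$, applying ${\cal R}$ to Eq.~(\ref{hier}) determines $(1-P)\hat\Phi_k$ from lower orders. The $P$ component at order $k+2$ then reads
\begin{equation}
(\tfrac12h-\lambda_2)P\hat\Phi_k=\lambda_{k+2}\hat\Phi_0+\text{known terms}.
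\end{equation}
Since $e_{n\ell}$ is simple, this fixes $\lambda_{k+2}$ and a unique $P\hat\Phi_k$ orthogonal to $\hat\Phi_0$. The reduced resolvent of $h$ preserves Schwartz functions. By Lemma~\ref{hard}(c), therefore, $\hat\Phi_k\in\cD_+$, with continuous dependence on $s$. By induction $\hat\Phi_k$ has parity $(-1)^k$, and $\lambda_k=0$ for odd $k$. In particular $\hat\Phi_1=0$ and
\begin{equation}
\lambda_4=\av{\hat\Phi_0,(\hat H_4-V{\cal R}V)\hat\Phi_0}.
\end{equation}

To evaluate $P\hat H_4P$ we need only the terms that conserve the hard momentum. There are four contributions.
\begin{enumerate}
\item Equation~(\ref{Wexp}) contributes $-3|y|^2$.
\item The term in $s\eta^4$ equals $-\frac12s\eta^4\sum_{l\ge1}(X_l^\dagger X_l-1)$. It contributes $\frac12s(1-\Sigma)$.
\item In the part of $W$ with two soft and two hard operators, we replace $\cN_s$ and the soft part of $V_2$ by $|y|^2/2\eta^2$. The hard pair terms cancel, and $\cN_h$ acquires the coefficient $(6+2-4)|y|^2/2\eta^2$. Since $\av{\cN_h}_\Omega=\Sigma-\frac12\sum_{l\ge2}\omega_l^{-1}$, the contribution is $(2\Sigma-\sum_{l\ge2}\omega_l^{-1})|y|^2$.
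\item The shift of $Y$ in $\frac12Y^\dagger Y-\frac12\eta^3(XYY_2^\dagger+\hc)$ produces $(\frac12+1)|y|^2Y_2^\dagger Y_2$. Its expectation is $3|y|^2/2S_2=9|y|^2/2\omega_2$.
\end{enumerate}
Shifting both hard fields in $V$ gives zero, because a first harmonic is orthogonal to the square of a second harmonic. All other terms of $\hat H_4$ change the hard momentum.

For the second-order term, the Bogoliubov transformation gives
\begin{equation}
V\Omega=-\sum_{j\ge2}\Gamma_j\big(y\,b_{j+1}^\dagger b_{-j}^\dagger+\bar y\,b_{-j-1}^\dagger b_j^\dagger\big)\Omega,\qquad
2\Gamma_j=3(S_jS_{j+1})^{1/2}-(S_jS_{j+1})^{-1/2}.
\end{equation}
The energy denominators can be removed with the identity
\begin{equation}
\frac{4\Gamma_j^2}{\omega_j+\omega_{j+1}}=\frac{4j-1}{\omega_j}-\frac{4j+5}{\omega_{j+1}}.
\end{equation}
To check it, multiply by $\omega_j+\omega_{j+1}$. Both sides become
$\frac{10j^2+10j-2}{(j+1)(j+2)}\frac{\omega_{j+1}}{\omega_j}-6$. Summing over $j$, we obtain
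\begin{equation}
PV{\cal R}VP=2|y|^2\sum_{j\ge2}\frac{\Gamma_j^2}{\omega_j+\omega_{j+1}}\,P
=\Big(\frac{9}{2\omega_2}-\sum_{l\ge2}\frac1{\omega_l}\Big)|y|^2P .
\end{equation}
This cancels contribution 4 and the sum over $\omega_l^{-1}$ in contribution 3. Therefore
\begin{equation}
P(\hat H_4-V{\cal R}V)P=\big[\tfrac12s(1-\Sigma)+(2\Sigma-3)|y|^2\big]P,
\end{equation}
which gives Eq.~(\ref{coeffs}).

\subsection{Identification of the levels}

Define $\Phi_k$ by the formal series $\sum\eta^k\Phi_k=e^{-\eta\Theta}\hat\Phi$. For a large integer $M$, let $\Phi$ be the restriction of $\sum_{k<M}\eta^k\Phi_k$ to $\cN\le N/2$, and let $\lambda=\sum_{k<M}\eta^k\lambda_k$. We claim that
\begin{equation}
|\av{\Psi,(H-\lambda)\Phi}|\le C_M\eta^M\|(\cK+1)^{1/2}\Psi\|
\label{quasi}
\end{equation}
for all $\Psi$ in the form domain.

Indeed, Eq.~(\ref{soft}) gives $\|(\cK+1)^{1/2}(\cN+1)^a\Phi_k\|\le C\eta^{-2a-1}$ for each integer $a\ge0$. Every factor $(\cN+1)/N$ thus gains $\eta^4$. By Lemma~\ref{hard}(a), replacing $\alpha$ and $\beta$ by Taylor polynomials of sufficiently high degree costs $O(\eta^M)$. Removing the restriction $\cN\le N/2$ then costs less than any power of $\eta$. What remains is a polynomial in $\eta$ with coefficients in $\cD_-$. Its terms of order below $M$ vanish by Eq.~(\ref{hier}). This proves Eq.~(\ref{quasi}).

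Let $\Lambda_j$ and $\Psi_j$ be the ordered eigenvalues and eigenvectors of $H$ in the sector $\ell$. Equations~(\ref{stab}) and~(\ref{quasi}) imply
\begin{equation}
\sum_j\frac{(\Lambda_j-\lambda)^2}{\Lambda_j+CN}\,|\av{\Psi_j,\Phi}|^2\le C_M\eta^{2M}.
\label{spectral}
\end{equation}
Since $\|\Phi\|\to1$, some eigenvalue lies within $C\eta^{M-3}$ of $\lambda$. We must show that it is $\Lambda_n$.

Take any sequence with $N\to\infty$ and $s\to\bar s$. The construction for the indices $0,\dots,n$ produces $n+1$ distinct eigenvalues. Hence $\limsup2\Lambda_n/\eta^2\le e_{n\ell}(\bar s)$. By Lemma~\ref{compact} we may pass to a subsequence along which, for all $j\le n$,
\begin{equation}
2\Lambda_j/\eta^2\to\bar e_j,\qquad \Psi_j\to F_j\Omega,
\end{equation}
with $F_0,\dots,F_n$ orthonormal. Now apply Eq.~(\ref{spectral}) to the approximate eigenvector with an arbitrary index $i$, taking $M\ge6$. In the limit,
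\begin{equation}
[\bar e_j-e_{i\ell}(\bar s)]\,\av{F_j,f_{i\ell}}=0 .
\end{equation}
The $f_{i\ell}$ are complete in the sector $\ell$. Each $F_j$ is therefore an eigenfunction of $h(\bar s)$ with eigenvalue $\bar e_j\le e_{n\ell}(\bar s)$. There are exactly $n+1$ such eigenvalues, all simple, so $\bar e_j=e_{j\ell}(\bar s)$.

The sequence was arbitrary, so $2\Lambda_n/\eta^2\to e_{n\ell}(s)$ uniformly for $|s|\le s_0$, and this holds for every $n$. Consequently all eigenvalues other than $\Lambda_n$ are at a distance of at least $c\eta^2$ from $\lambda$. Equation~(\ref{spectral}) now gives
\begin{equation}
|\Lambda_n-\lambda|\le C\eta^{M-3},\qquad \|\Phi-\av{\Psi_n,\Phi}\Psi_n\|\le C\eta^{M-5}.
\end{equation}
Since $M$ is arbitrary, both expansions in Theorem~\ref{main} follow.

Finally, a sequence of eigenvectors with $|\ell|\to\infty$ converges weakly to zero. By Lemma~\ref{compact} it cannot satisfy $\av H\le C\eta^2$. In each of the finitely many remaining sectors, $e_{n\ell}\to\infty$ as $n\to\infty$. This proves the last assertion of the theorem. \eop

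\section{Conclusions}

We derived the low-lying spectrum and eigenstates of attractive bosons on a ring in the critical window, to all orders in $N^{-1/3}$ and without truncating the Hamiltonian. The modes enter in a definite order. The $l=\pm1$ modes fix the exponents. The $l=\pm2$ modes change the amplitudes at leading order. The remaining modes first affect the excitation energies through a $1/N$ shift of the coupling, given in Eq.~(\ref{collapse}).

The series is asymptotic, and we make no claim about its convergence. The estimates are uniform on every bounded interval of $s$, but they do not cover $|s|$ growing with $N$. Accordingly, the minimum in Corollary~\ref{gap} is the minimum over such an interval. The constants $G_*$ and $s_*$ are determined by the one-body problem~(\ref{h}); we have not evaluated them numerically or shown that $s_*$ is unique.

\begin{thebibliography}{99}

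\bibitem{Carr} L.~D.~Carr, C.~W.~Clark, and W.~P.~Reinhardt, Phys. Rev. A {\bf 62}, 063611 (2000).

\bibitem{KSU} R.~Kanamoto, H.~Saito, and M.~Ueda, Phys. Rev. A {\bf 67}, 013608 (2003); arXiv:cond-mat/0210229.

\bibitem{LL} E.~H.~Lieb and W.~Liniger, Phys. Rev. {\bf 130}, 1605 (1963).

\bibitem{Sykes} A.~G.~Sykes, P.~D.~Drummond, and M.~J.~Davis, arXiv:0707.2422.

\bibitem{Flassig} D.~Flassig, A.~Franca, and A.~Pritzel, arXiv:1508.01515.

\bibitem{Piroli} L.~Piroli and P.~Calabrese, arXiv:1609.03854.

\bibitem{Zin} P.~Zi\'n, B.~Ole\'s, M.~Trippenbach, and K.~Sacha, arXiv:0804.0364.

\bibitem{Dvali} G.~Dvali, A.~Franca, C.~Gomez, and N.~Wintergerst, arXiv:1507.02948.

\bibitem{Panchenko} M.~Panchenko, arXiv:1510.04535.

\bibitem{Kav} G.~M.~Kavoulakis, arXiv:2601.07575.

\bibitem{DV} S.~Dusuel and J.~Vidal, Phys. Rev. Lett. {\bf 93}, 237204 (2004).

\bibitem{Sei} R.~Seiringer, Commun. Math. Phys. {\bf 306}, 565 (2011).

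\bibitem{LNSS} M.~Lewin, P.~T.~Nam, S.~Serfaty, and J.~P.~Solovej, Commun. Pure Appl. Math. {\bf 68}, 413 (2015). The excitation representation and the localization in $\cN$ used here follow this work.

\bibitem{BPS} L.~Bo{\ss}mann, S.~Petrat, and R.~Seiringer, Forum Math. Sigma {\bf 9}, e28 (2021).

\bibitem{LNR} R.~L.~Hudson and G.~R.~Moody, Z. Wahrsch. Verw. Geb. {\bf 33}, 343 (1976); M.~Lewin, P.~T.~Nam, and N.~Rougerie, Adv. Math. {\bf 254}, 570 (2014). The de Finetti argument in Lemma~\ref{BEC} follows the latter.

\bibitem{Simon} B.~Simon, Ann. Inst. Henri Poincar\'e A {\bf 38}, 295 (1983).

\end{thebibliography}
\end{document}
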